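\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
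\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Tss}{T^{\mathrm{ss}}}
\newcommand{\X}{\langle X\rangle}

\begin{document}

\title[Euler systems of depth two]{On Euler systems of depth two and the Iwasawa main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kataoka and Sano deduced one half of the equivariant Iwasawa main conjecture from a higher rank Euler system, under big image hypotheses. We show that the norm relations involving at most two auxiliary primes already imply this half, for every odd $p$ and without those hypotheses. For a large class of representations one auxiliary prime suffices. We also allow representations that are not semisimple, and in the non-anomalous case we find a necessary and sufficient condition for all Euler systems to come from the determinant of Galois cohomology.
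\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper addresses two questions about the Euler system half of the Iwasawa main conjecture: how much of an Euler system is needed to prove it, and for which representations it is true.

Let $K$ be a number field, $p$ an odd prime and $\cA$ the ring of integers of a finite extension of $\QQ_p$. Let $T\neq0$ be a free $\cA$-module of finite rank with a continuous action of $G_K$, and put $V:=T[1/p]$. For an infinite place $v$, put $e_v:=1$ if $v$ is complex, and $e_v:=(1-\iota_v)/2$ if $v$ is real with complex conjugation $\iota_v$. The \emph{basic rank} of $V$ is $r:=\sum_{v\mid\infty}\dim e_vV$.

We fix a finite abelian extension $L/K$ in which the infinite places split completely, a $\ZZ_p^d$-extension $K_\infty/K$ with $d\geq1$, and a finite set $S$ of places which contains those above $p\infty$ and outside which $T$ and $L$ are unramified. Put $L_\infty:=LK_\infty$, $\Lambda:=\cA[[\Gal(L_\infty/K)]]$ and $\TT:=T\otimes\Lambda$. We always assume $H^0(L,T/p)=0$, so that there is a canonical map
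$$\Theta:{\det}_\Lambda^{-1}(\RG(\cO_{K,S},\TT))\to{\bigcap}_\Lambda^rH^1(\cO_{K,S},\TT).$$
Elements of its image are called \emph{basic}. The main conjecture predicts that this image is generated by the $L_\infty$-component of a canonical Euler system.

Kataoka and Sano \cite[Th.~3.17 and 3.20]{KS} proved that $c_{L_\infty}$ is basic for every Euler system $c$ of rank $r$. Among their hypotheses are that $r\geq1$ and $p\geq5$, that the residual representation is irreducible, that $T/(\tau-1)T$ is free of rank one for a suitable $\tau\in G_K$, and that $H^2(L\otimes_KK_v,T)=0$ for all finite $v\in S$. Their proof goes through the Kolyvagin systems of \cite{BSS}, so it uses fields in which arbitrarily many auxiliary primes ramify.

\subsection{Euler systems of depth two}

An Euler system of \emph{depth $\delta$} is one that is defined only over fields in which at most $\delta$ primes outside $S$ ramify (Definition \ref{def es}). The big image hypotheses will be replaced by the following condition.

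\begin{definition}\label{def control}
We call $V$ \emph{controllable} if there are elements $x$ and $(y_v)_{v\mid\infty}$ of $\cA[G_K]$ such that
$$V=\sum_{v\mid\infty}\sum_{i\geq0}x^iy_ve_vV.$$
\end{definition}

This holds whenever every Jordan--H\"older factor of $V$ has positive basic rank (Lemma \ref{lem control}). In particular it is automatic if $K$ is not totally real, or if $V$ is irreducible and $r\geq1$.

\begin{hypothesis}\label{hyp main}
One of the following holds.
\begin{itemize}
\item[(A)] $V$ is controllable, and $H^2(L\otimes_KK_v,M)=0$ for every finite $v\in S$ and every Jordan--H\"older factor $M$ of $T/p$.
\item[(B)] Every Jordan--H\"older factor of $V$ has positive basic rank, and no finite place in $S$ splits completely in $K_\infty$.
\end{itemize}
\end{hypothesis}

Fix a $G_K$-stable filtration of $V$ with semisimple quotients, and let $\Tss$ be the associated graded lattice of $T$. If $V$ is semisimple, one may take $\Tss=T$. We put
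$$\fe:=\prod_{v\in S,\ v\nmid\infty}\Fitt_\Lambda(H^2(K_v,\Tss\otimes\Lambda)).$$
In case (A) we have $\fe=\Lambda$. Some such factor is needed in general, because enlarging $S$ multiplies the image of $\Theta$ by Euler factors.

\begin{theorem}[see Theorem \ref{main}]\label{intro1}
Assume Hypothesis \ref{hyp main}, and let $c$ be an Euler system of rank $r$ and depth two. Then every element of $\fe\cdot c_{L_\infty}$ is basic. If $c$ has depth three, the places that ramify in $K_\infty$ can be omitted from $\fe$.
\end{theorem}

The hypotheses of \cite[Th.~3.17]{KS} imply (A), so Theorem \ref{intro1} contains that result. If $L=K$ and $c_{K_\infty}\neq0$, the theorem shows that $H^2(\cO_{K,S},\TT)$ is torsion and that
$$\fe\cdot{\rm char}_\Lambda\Big({\bigcap}_\Lambda^rH^1(\cO_{K,S},\TT)/\Lambda c_{K_\infty}\Big)\subset{\rm char}_\Lambda(H^2(\cO_{K,S},\TT)).$$

An Euler system of depth zero is an arbitrary element of the exterior bidual. So the depth in the next result cannot be lowered.

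\begin{theorem}[see \S\ref{sec depth one}]\label{intro2}
Assume Hypothesis \ref{hyp main} and that $H^2(\cO_{K,S},\TT)$ is torsion. Suppose that $V$ is absolutely irreducible, and that some element of the second derived subgroup of $G_K$ has no root of unity among its eigenvalues on $V$. Then every element of $\fe\cdot c_{L_\infty}$ is basic for every Euler system $c$ of rank $r$ and depth one.
\end{theorem}

For example, the conditions on $V$ hold for the Tate module of any elliptic curve without complex multiplication, by Serre's open image theorem.

\subsection{The module of Euler systems}

Let $\cK$ be the compositum of $L_\infty$ and the maximal $p$-extensions $K(\fq)$ of $K$ in the ray class fields modulo the primes $\fq\notin S$. Burns and Sano \cite[Th.~2.18]{BS} constructed a map
$$\Theta_{T,\cK}:{\rm VS}(T,\cK)\to{\rm ES}_r(T,\cK)$$
to the module of Euler systems. Its source is an inverse limit of determinants, and is free of rank one over $\cA[[\Gal(\cK/K)]]$. Our last result shows that controllability is the exact condition for this map to be onto.

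\begin{theorem}[see \S\ref{sec module}]\label{intro3}
Suppose that no finite place of $K$ splits completely in $K_\infty$, and that $H^0(L,M)=H^2(L\otimes_KK_v,M)=0$ for every finite $v\in S$ and every Jordan--H\"older factor $M$ of $T/p$. Then $\Theta_{T,\cK}$ is injective. It is bijective if and only if $V$ is controllable.
\end{theorem}

The criterion depends on extension classes. Take $L=K=\QQ$, $S=\{p,\infty\}$ and $p\geq5$. Then $\Theta_{T,\cK}$ is bijective if $V$ is a non-split extension of $\QQ_p(3)$ by $\QQ_p(2)$, and is not if $V$ is the split one (Remark \ref{example}).

Two questions remain open. We do not know whether depth one always suffices in Theorem \ref{intro1}. Also, when $V$ has a factor of basic rank zero, we have not removed the local condition in (A).

\subsection{Related work and the method}

Bullach and Burns \cite{BB} extended the theorem of Kataoka and Sano to Selmer complexes and weakened the local hypothesis. Following work of Sakamoto \cite{Sa} and Daoud \cite{Da}, Sakamoto and Kurihara \cite{SK} determined ${\rm ES}_r(T,\cK)$, including the Euler factors at $S$. These results rest on Kolyvagin's method and retain hypotheses on the image of $G_K$. Euler systems of bounded depth go back to the annihilation theorems of Thaine \cite{Th} and Rubin \cite{Ru}. They were studied for units by Seo \cite{Se}, who calls them truncated.

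The closest earlier work is that of Xu \cite{Xu}. For $L=K$, the cyclotomic $\ZZ_p$-extension and an absolutely irreducible residual representation, Xu proves the divisibility at the height one prime above $p$, using one auxiliary prime at a time. At the other height one primes he uses Rubin's Euler system theorem, hence an element $\tau$ and unbounded depth. Xu's method is to express a Bockstein map through the value of a cochain at Frobenius, and to make it generic by means of commutators. He attributes this to a manuscript of OpenAI and to Fan and Wan (see \cite[\S\S1.5, 1.7]{Xu}), and it is akin to the governing fields of \cite{Sm}. Our Lemma \ref{bockstein} and Proposition \ref{dense} are versions of the same mechanism. The limit process in \S\ref{sec patch} is a form of Taylor--Wiles patching, which was applied to Euler systems in \cite{Sw}. The word ``controllable'', and the rank test in Lemma \ref{lem control}, come from control theory \cite{Ha}.

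We add three things. First, we deform the cohomology complex over the order generated by $G_K$ in $\End(T)$, which removes the need for irreducibility. Second, a dimension count shows that a generic first order term controls all higher order terms, even over singular rings. Third, we spend one auxiliary prime to create a Galois element that acts as a scalar. This makes the argument with the other prime work at height one primes of characteristic zero.

\subsection{Notation}

We write $Q(R)$ for the total quotient ring, $\Fitt$ for the initial Fitting ideal, $(-)^\vee$ for the Pontryagin dual, and ${\bigcap}^r_RM:=({\bigwedge}^r_RM^*)^*$. We fix a decomposition group at each place, a lift $\Fr_v\in G_K$ of each Frobenius element, and a generator of $\ZZ_p(1)$. The last choice identifies $\mu_{p^\infty}$ with $\QQ_p/\ZZ_p$. A finite place is called \emph{non-split} if it does not split completely in $K_\infty$. Such places have density one. Two-term complexes are placed in degrees one and two.

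Our statements are insensitive to a finite extension of $\cA$. We may therefore assume that the Jordan--H\"older factors of $V$ are absolutely irreducible.

\section{Preliminaries}

This section defines Euler systems of bounded depth and translates controllability into a statement about ideals of minors.

\subsection{Euler systems and basic elements}

Let $\Omega$ be the set of finite extensions of $L_\infty$ in $\cK$. For $F\in\Omega$, let $S(F)$ be the union of $S$ and the places ramified in $F/K$, and put
$$\nu(F):=\#(S(F)\setminus S),\qquad\Lambda_F:=\cA[[\Gal(F/K)]],\qquad\TT_F:=T\otimes_\cA\Lambda_F.$$
Here $g\in G_K$ acts on $\TT_F$ by $g\otimes\bar g^{-1}$. We also put
$$\cH_F:={\bigcap}^r_{\Lambda_F}H^1(\cO_{K,S(F)},\TT_F),\qquad I_F(T):=\Fitt_{\Lambda_F}(H^2(\cO_{K,S(F)},\TT_F)),$$
and $P_v:=\det(1-\Nm v^{-1}\Fr_v\mid\TT_F)$ for $v\notin S$. Let $\Omega^{\rm ns}$ be the set of $F\in\Omega$ such that all places in $S(F)\setminus S$ are non-split.

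\begin{definition}\label{def es}
An \emph{Euler system (of rank $r$) of depth $\delta$} is a family of elements $c_F\in\cH_F$, indexed by the $F\in\Omega$ with $\nu(F)\leq\delta$, such that
$${\rm Cor}_{F'/F}(c_{F'})=\Big(\prod_{v\in S(F')\setminus S(F)}P_v\Big)c_F\qquad\text{for }F\subset F'.$$
\end{definition}

For $\delta=\infty$ one recovers ${\rm ES}_r(T,\cK)$, by \cite[Lem.~3.3]{KS}.

The ring $\Lambda_F$ is reduced and Gorenstein. It is a product of local rings, each of which has one height one prime above $p$. Since $F/L$ is pro-$p$, the complex $\RG(\cO_{K,S(F)},\TT_F)$ is represented by $[\Lambda_F^{n+r}\to\Lambda_F^n]$ for some $n$. We use the following standard facts (see \cite[Prop.~2.1]{SK} and \cite[Th.~2.18]{BS}).
\begin{itemize}
\item $\cH_F$ is the kernel of the induced map ${\bigwedge}^r\Lambda_F^{n+r}\to\Lambda_F^n\otimes{\bigwedge}^{r-1}\Lambda_F^{n+r}$. So its elements have \emph{coordinates} in $\Lambda_F$. On coordinates, corestriction is base change along $\Lambda_{F'}\to\Lambda_F$.
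\item The basic elements are the multiples of the vector of signed maximal minors. The coordinates of this vector generate $I_F(T)$.
\item Adding a place $v$ to $S(F)$ extends the complex by $[\TT_F\to\TT_F]$, with differential $1-\Nm v^{-1}\Fr_v$. This multiplies the basic elements and $I_F(T)$ by $P_v$. It does not change $\cH_F$ if $P_v$ is a non-zero-divisor.
\item The image of a basis of ${\rm VS}(T,\cK)$ is an Euler system $z$ such that each $z_F$ generates the module of basic elements. We fix such a $z$.
\end{itemize}

Let $\epsilon_F\in Q(\Lambda_F)$ be the idempotent supported on the components where $z_F\neq0$. On these components $H^1$ has rank $r$. Hence every $c_F\in\cH_F$ satisfies
$$\epsilon_Fc_F=f_Fz_F\quad\text{for a unique }f_F\in\epsilon_FQ(\Lambda_F).$$
For the same reason, any two linear forms $\alpha,\alpha'$ in the coordinates satisfy
\begin{equation}\label{proportional}
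\alpha(c_F)\alpha'(z_F)=\alpha'(c_F)\alpha(z_F).
\end{equation}
Since $H^2$ is right exact, we also have $I_F(\Tss)\subset I_F(T)$.

\begin{lemma}\label{nonsplit}
Let $v$ be non-split. For every Galois lattice $T'$, the module $H^2(K_v,T'\otimes\Lambda_F)$ is torsion and vanishes at the height one primes above $p$. If $v\notin S$, then $P_v$ is a non-zero-divisor in $\Lambda_F$ and in every $\Lambda_F/p^m$.
\end{lemma}

\begin{proof}
Take $g\in G_{K_v}$ non-trivial on $K_\infty$, with $g=\Fr_v$ if $v\notin S$. Modulo a height one prime above $p$, the element $\bar g$ is transcendental over $\mathbb F_p$. So $\det(1-g\mid T'(-1)\otimes\Lambda_F)$ lies in no such prime. By local duality it kills $H^2(K_v,T'\otimes\Lambda_F)$. The claims follow, as $\Lambda_F$ is Cohen--Macaulay.
\end{proof}

\subsection{Controllable representations}

Let $\cE$ be the image of $\cA[G_K]$ in $\End_\cA(T)$, and let $Y$ be the projective right $\cE$-module $\bigoplus_{v\mid\infty}e_v\cE$. For $n\geq1$ we regard
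$$\MM_n:=\Hom_\cE(\cE^n\oplus Y,\cE^n)$$
as an affine space over $\cA$. Let $J\subset\cA[\MM_n]$ be the ideal of maximal minors of $\varphi\otimes_\cE T$, where $\varphi$ is the universal point. Let $V_i$ be the Jordan--H\"older factors of $V$, let $r_i$ be their basic ranks, and let $T_i\subset V_i$ be the corresponding subquotients of $T$.

\begin{lemma}\label{lem control}\
\begin{itemize}
\item[(i)] If $V$ is controllable, then $J[1/p]$ has height at least two for every $n$.
\item[(ii)] If $V$ is not controllable, there is an $i$ with $r_i=0$ such that, for every $n$, the polynomial $\det(\varphi\otimes T_i)$ divides every element of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
Work over $\overline\QQ_p$, and let $Z_n(W)$ be the locus where $\varphi\otimes W$ is not surjective. Then $Z_n(V)\subset\bigcup_iZ_n(V_i)$. By Burnside's theorem, $\varphi\mapsto\varphi\otimes V_i$ maps $\MM_n$ onto the space of all matrices with $n\dim V_i$ rows and $n\dim V_i+r_i$ columns. So $Z_n(V_i)$ is irreducible of codimension $r_i+1$. Thus $Z_n(V)$ has codimension at least two unless
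\begin{equation}\label{bad}
Z_n(V_i)\subset Z_n(V)\quad\text{for some $i$ with }r_i=0.
\end{equation}

For a given $i$, this inclusion is independent of $n$. Adding an identity block shows that it passes from $n$ to $1$. Conversely, the lower right $(n-1)\times(n-1)$ block of $\varphi|_{\cE^n}$ is invertible on a dense open subset of $Z_n(V_i)$, and there row and column operations reduce us to $n=1$.

Write a point of $\MM_1$ as $(x,y)$. The equality in Definition \ref{def control} is an open condition on $(x,y)$, so we may test it over $\overline\QQ_p$. It fails exactly when some left eigenvector of $x$ kills the image of $y$, that is, when the line $\{(x-t,y)\}_{t\in\overline\QQ_p}$ meets $Z_1(V)$. If \eqref{bad} holds, every such line meets $Z_1(V)$, at an eigenvalue of $x$ on $V_i$. If it fails, a general such line misses $Z_1(V)$, which has codimension at least two. So $V$ is controllable if and only if \eqref{bad} fails. This proves (i).

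If \eqref{bad} holds, the irreducible polynomial $\det(\varphi\otimes T_i)$ divides the elements of $J$ over $\overline\QQ_p$. It takes the value $1$ at $({\rm id},0)$, so Gauss's lemma gives (ii).
\end{proof}

\begin{remark}\label{example}
Let $K=\QQ$, let $V_1$ be an even character and $V_2$ an odd one. Then $V_1\oplus V_2$ is not controllable. An extension of $V_2$ by $V_1^{\oplus n}$ given by $n$ independent classes is controllable for $n=1$. It is not controllable for $n\geq2$, since $r=1$ and every $x$ satisfies a quadratic equation. So controllability is not detected by the irreducible quotients of $V$.
\end{remark}

\subsection{Initial forms}

Let $(O,\fp)$ be a Noetherian local $\cA$-algebra with residue field $k$, and let $\varphi\in\MM_n(O)$. Write $O[\MM_n]=O[y]$, with coordinates $y$ centred at $\varphi$. The \emph{initial form} of a polynomial is its non-zero homogeneous part of lowest degree in $y$. Let ${\rm in}(J)$ be the ideal generated by the initial forms of the elements of $JO[y]$. Its reduction modulo $\fp$ defines a cone
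$$\cC\subset\MM_n\otimes k.$$
Once an integer $N\geq1$ is fixed, we write $R\X:=R[X]/(X^{N+1})$ for any ring $R$.

\begin{lemma}\label{initial}\
\begin{itemize}
\item[(i)] There is an $N\geq1$ with the following property. Let $\overline O$ be a quotient of $O$, and let $\varphi(X)=\varphi+X\varphi_1+\cdots\in\MM_n(\overline O\X)$, where $\varphi_1$ modulo $\fp$ is not in $\cC$. Then $X^N$ lies in the ideal $J(\varphi(X))$ of maximal minors of $\varphi(X)\otimes T$.
\item[(ii)] We have $\cC\neq\MM_n\otimes k$ if $O$ is a field, or if $V$ is controllable and $O$ is $\cA$-flat of dimension one.
\end{itemize}
\end{lemma}

\begin{proof}
Choose finitely many elements of $JO[y]$ whose initial forms generate ${\rm in}(J)$, and let $N$ bound the degrees of these forms. One of the forms, of degree $j$ say, takes a unit value at $\varphi_1$. The value of the corresponding element at $\varphi(X)$ is $X^j$ times a unit. This proves (i).

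The ideal $Jk[y]$ is non-zero, since $({\rm id},0)$ is surjective. This proves (ii) for a field. In the second case, it shows together with Lemma \ref{lem control}(i) that $JO[y]$ has height at least two. Now $O[y]/{\rm in}(J)$ is the graded ring of $(O[y]/J)_{(\fp,y)}$ with respect to $(y)$. By \cite[Th.~15.7]{Ma}, its dimension is at most $\dim k[y]-1$. So it does not surject onto $k[y]$.
\end{proof}

\section{Deformation along one auxiliary prime}\label{sec deform}

We show that twisting by a character of suitable prime conductor deforms a Selmer complex in a direction outside $\cC$. The assumption $H^0(L,T/p)=0$ is not used in this section, so the results also apply to $\Tss$.

Fix $F\in\Omega$ and a height one prime $\fp$ of $\Lambda_F$. In this section we write $\Lambda=\Lambda_F$, $O=\Lambda_\fp$ and $k=O/\fp O$. Add non-split places to $S(F)$ to obtain a finite set $\Sigma$ such that $\cO_{K,\Sigma}$ has trivial class group, and put $G:=G_{K,\Sigma}$.

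Put $E:=\cE\otimes_\cA\Lambda$. Through $g\mapsto g\otimes\bar g^{-1}$, every left $E$-module is a $G$-module, and its $G$-stable $\Lambda$-submodules are $E$-submodules. The complexes $\RG(G,E)$ and $\RG(K_v,E)$ are perfect complexes of right $E$-modules. Their derived tensor products with a finitely generated left module $M$ compute the cohomology of $M$ (cf.\ \cite[\S1.6]{FK}).

\subsection{A Selmer complex}

We assume the following throughout this section.

\begin{hypothesis}\label{hyp local}
For each finite $v\in\Sigma$, the module $H^2(K_v,E)_\fp$ is the cokernel of an injective endomorphism of a free $E_\fp$-module of finite rank.
\end{hypothesis}

The condition holds at $v$ in each of the following cases.
\begin{itemize}
\item[(a)] $H^2(K_v,E)_\fp=0$.
\item[(b)] $v\notin S(F)$. The endomorphism is then $1-\Nm v^{-1}\Fr_v$.
\item[(c)] $v$ is non-split, $p\notin\fp$ and $V$ is semisimple. The module is then torsion, and $E_\fp$ is a product of matrix algebras over the discrete valuation ring $O$.
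\end{itemize}

Choose a bounded complex $Q_v$ of finitely generated projective modules with a quasi-isomorphism to the continuous cochain complex $C(K_v,E)$. After clearing denominators, Hypothesis \ref{hyp local} gives a complex $B_v=[E^j\to E^j]$ and a chain map $Q_v\to B_v$ such that $H^1(B_v)_\fp=0$ and $H^2(Q_v)_\fp\simeq H^2(B_v)_\fp$. Put $U_v:=\Cone(Q_v\to B_v)[-1]$. Then $U_{v,\fp}$ has no cohomology above degree one. Put $B:=\bigoplus B_v$ and $U:=\bigoplus U_v$, and define a Selmer complex in the sense of \cite{Ne} by
$$\tC(M):=\Cone\Big(C(G,M)\oplus(U\otimes_EM)\to\bigoplus_{v\in\Sigma,\ v\nmid\infty}C(K_v,M)\Big)[-1].$$
Its cohomology is denoted by $\tH^i(M)$. For $\fq\notin\Sigma$, we define $\tC_\fq(M)$ and $\tH^i_\fq(M)$ by replacing $G$ with $G_{K,\Sigma\cup\{\fq\}}$, with no condition at $\fq$. There are exact triangles
\begin{equation}\label{triangles}
\tC(M)\to\RG(G,M)\to B\otimes M,\qquad\RG_c(\cO_{K,\Sigma},M)\to\tC(M)\to U\otimes M.
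\end{equation}
In particular $\tH^1(M)\to H^1(G,M)$ is injective, and $H^2_c(\cO_{K,\Sigma},M)\to\tH^2(M)$ is surjective at $\fp$.

If $p\in\fp$, let $m\leq\ell$ be positive integers. If $p\notin\fp$, put $m=\ell=\infty$, with the convention $\Lambda/p^\infty=\Lambda$. We set
$$R:=\Lambda/p^m,\qquad H:=\ker\big(G\to(E/p^m)^\times\times\Aut(\mu_{p^\ell})\big).$$
We call $\sigma\in G$ \emph{admissible} if it fixes $K(\mu_{p^\ell},(\cO_{K,\Sigma}^\times)^{1/p^\ell})$ and $\sigma-1$ is a unit of $E_\fp$. If $\sigma$ is admissible and $\kappa$ is a product of commutators of elements of $H$, then $\sigma\kappa$ is admissible.

\begin{lemma}\label{twoterm}
If an admissible element exists, then $\tC(E)_\fp$ is represented by a complex
$$P=[P_1\xrightarrow{\varphi}P_0],\qquad P_0=E_\fp^n,\quad P_1=E_\fp^n\oplus(Y\otimes_\cA O).$$
\end{lemma}

\begin{proof}
Suppose that $\fp$ kills $M$. Then $H^0(G,M)$ and $H^3_c(\cO_{K,\Sigma},M)=M(-1)_G$ vanish at $\fp$. By \eqref{triangles}, $\tH^i(M)_\fp=0$ for $i\neq1,2$. So $\tC(E)_\fp$ is represented by a two-term complex of projective modules.

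Tate's Euler characteristic formula, applied to the simple $E$-modules, shows that $\RG(G,E)$ has class $-[Y\otimes\Lambda]$ in $K_0(E)$. The class of $B$ is zero. Thus $P_1$ and $P_0\oplus(Y\otimes O)$ are stably isomorphic, and it remains to add a contractible complex.
\end{proof}

We fix $\varphi\in\MM_n(O)$ as in the lemma, and let $\cC$ be its cone. Neither depends on $m$, $\ell$ or $\sigma$.

\subsection{The Bockstein map}\label{sec boc}

Let $\sigma$ be admissible. By the Chebotarev density theorem, there are non-split primes $\fq_i\notin\Sigma$ whose Frobenius elements, for suitable choices of decomposition groups, converge to $\sigma$ in $G$. We may assume that $\fq_i$ splits completely in $K(\mu_{p^{\ell_i}},(\cO_{K,\Sigma}^\times)^{1/p^{\ell_i}})$, where $\ell_i=\ell$ if $\ell$ is finite and $\ell_i\to\infty$ otherwise.

The id\`ele class group of $K$ is $(\prod_{v\in\Sigma}K_v^\times\times\prod_{v\notin\Sigma}\cO_v^\times)/\cO_{K,\Sigma}^\times$. So the power residue symbol on $\cO_{\fq_i}^\times$ defines a character
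$$\chi_i:G_K\to\ZZ/p^{\ell_i}.$$
It has conductor $\fq_i$, is totally ramified at $\fq_i$, and vanishes on $G_{K_v}$ for all $v\in\Sigma$.

Let $M$ be a finitely generated $E/\fp E$-module. For $h\in H$, evaluation at $h$ is a map $H^1(G,M^\vee(1))\to M^\vee$. By Poitou--Tate duality it induces a $\Lambda$-linear map
$$\theta_h:M\to H^2_c(\cO_{K,\Sigma},M)\to\tH^2(M).$$

\begin{lemma}\label{bockstein}
Let $a:G\to M$ be a cocycle whose class lies in $\tH^1(M)$, with $a(\sigma)=0$. There is an element $b_\sigma(a)\in\tH^2(M)$, independent of the sequence $(\fq_i)$, with the following properties.
\begin{itemize}
\item[(i)] For each finite quotient $\overline M$ of $M$ and all large $i$, its image in $\tH^2_{\fq_i}(\overline M)$ is the class of $(\chi_i\cup a,0,0)$.
\item[(ii)] If $\kappa=\prod_j[g_j,h_j]$ with $g_j,h_j\in H$, then, with a fixed sign,
$$b_{\sigma\kappa}(a)-b_\sigma(a)=\pm\sum_j\big(\theta_{g_j}(a(h_j))-\theta_{h_j}(a(g_j))\big).$$
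\end{itemize}
\end{lemma}

\begin{proof}
Fix $\overline M$, of exponent $p^s$. For large $i$, the reduction of $a$ vanishes on the decomposition group at $\fq_i$. So $\chi_i\cup a$ vanishes on the decomposition groups at all places of $\Sigma\cup\{\fq_i\}$. With zero local components, it defines a class in $H^2_c(\cO_{K,\Sigma\cup\{\fq_i\}},\overline M)$. Let $b_i$ be its push-forward to $H^2_c(\cO_{K,\Sigma},\overline M)$, and let $\bar b_i$ be the image of $b_i$ in $\tH^2(\overline M)$. Then $\bar b_i$ inflates to $(\chi_i\cup a,0,0)$.

By duality, $\bar b_i$ is determined by the values $\langle b_i,a'\rangle$, where $a'$ runs over the finitely many classes in $H^1(G,\overline M^\vee(1))$ that kill the kernel of $H^2_c\to\tH^2$. Such a class is orthogonal at $v$ to the image of $H^1(U_v\otimes\overline M)$. Hence $a\cup a'$ is locally trivial at every $v\in\Sigma$. As $\cO_{K,\Sigma}$ has trivial class group, $a\cup a'$ is the coboundary of a cochain $\gamma:G\to\mu_{p^s}$:
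\begin{equation}\label{gamma}
x\gamma(y)-\gamma(xy)+\gamma(x)=\langle a(x),xa'(y)\rangle.
\end{equation}
Then $\chi_i\cup a\cup a'$ is the coboundary of $-\chi_i\cup\gamma$. So $\langle b_i,a'\rangle$ is, up to sign, the sum of the local invariants of $\chi_i\cup\gamma$. Only $\fq_i$ contributes, and there $\gamma$ is an unramified cocycle. By the definition of $\chi_i$ and the tame symbol formula,
$$\langle b_i,a'\rangle=\pm\gamma(\Fr_{\fq_i})=\pm\gamma(\sigma)$$
for large $i$. Thus $\bar b_i$ is eventually constant, and its limit is independent of the sequence. These limits are compatible as $\overline M$ varies, and they define $b_\sigma(a)$.

The cocycles $a$ and $a'$ are homomorphisms on $H$. So $a(\sigma\kappa)=0$, and \eqref{gamma} gives
$$\gamma(\sigma\kappa)-\gamma(\sigma)=\sum_j\gamma([g_j,h_j]),\qquad\gamma([g,h])=\langle a(h),a'(g)\rangle-\langle a(g),a'(h)\rangle.$$
This proves (ii).
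\end{proof}

We apply this to a universal class. Put $E_k:=E\otimes_\Lambda k$ and
$$W:=\coker\big(\Hom(P_0,E_k)\to\Hom(P_1,E_k)\big).$$
For every left $E_k$-module $W'$ we have $H^1(P\otimes W')=\Hom_{E_k}(W,W')$. Moreover, $H^2(P\otimes W)$ is the quotient of $\MM_n(k)$ by the \emph{homotopies} $\varphi\alpha+\alpha'\varphi$, where $\alpha\in\End(P_1)$ and $\alpha'\in\End(P_0)$.

Choose a finitely generated $E$-submodule $M\subset W$ with $M_\fp=W$. For some $u\in\Lambda\setminus\fp$, the class $u\cdot{\rm id}_W$ comes from a cocycle $a$ with values in $M$ and class in $\tH^1(M)$. Since $\sigma-1$ is a unit at $\fp$, we can arrange $a(\sigma)=0$ by changing $u$ and adding a coboundary. We define
$$\beta(\sigma):=u^{-1}b_\sigma(a)\in\MM_n(k)/\text{homotopies},$$
and we define each $\beta(\sigma\kappa)$ with the same cocycle.

\subsection{Passage to the limit}\label{sec patch}

Fix $N\geq1$, and suppose $\ell\geq m+N$. Let $\fm$ be the radical of $\Lambda$, and put $R_i:=R/\fm^iR$. After passing to a subsequence, $(1+X)^{p^{\ell_i}}=1$ in $R_i\X$. We let $G_K$ act on $E\otimes R_i\X$ and $\TT_F\otimes R_i\X$ with an additional twist by $(1+X)^{\chi_i}$. Put
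$$\fe_\Sigma:=\prod_{v\in\Sigma,\ v\nmid\infty}\Fitt_\Lambda(H^2(K_v,\TT_F)).$$

\begin{proposition}\label{patch}
Let $\psi\in\MM_n(k)$ represent $\beta(\sigma)$. After passing to a subsequence of $(\fq_i)$, there is an ideal $I_\infty\subset R\X$ with the following properties.
\begin{itemize}
\item[(i)] For every $i$, its image in $R_i\X$ is $\Fitt(H^2(\cO_{K,\Sigma\cup\{\fq_i\}},\TT_F\otimes R_i\X))$.
\item[(ii)] There is $\varphi(X)=\varphi+X\varphi_1+\cdots\in\MM_n(R_\fp\X)$ with $\varphi_1\equiv\psi$ modulo $\fp$ and $\fe_\Sigma\cdot J(\varphi(X))\subset I_{\infty,\fp}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use twice the standard fact that a bounded projective representative of the reduction modulo $X$ of a perfect complex lifts to a representative of the complex itself.

Let $Q$ be a bounded complex of finitely generated projective modules representing $\tC(E)$, and put $E_i:=E\otimes R_i$. The cone of the inflation map $\tC(E_i)\to\tC_{\fq_i}(E_i)$ is $[E_i\to E_i]$, with differential $1-\Nm\fq_i^{-1}\Fr_{\fq_i}$. So $\tC_{\fq_i}(E_i\X)$ is represented by a complex $D_i$ such that $D_i/X$ is an extension of $[E_i\to E_i]$ by $Q\otimes R_i$. By the first triangle in \eqref{triangles}, $\RG(\cO_{K,\Sigma\cup\{\fq_i\}},E_i\X)$ is the cone of a chain map $B[-1]\otimes R_i\X\to D_i$.

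The terms of $D_i$ are reductions of modules independent of $i$. By compactness, after passing to a subsequence and reducing further, all these maps are the reductions of maps defined over $R\X$. We obtain a complex $D$ and a cone $D^+$ over $E\otimes R\X$. Put
$$I_\infty:=\Fitt(H^2(D^+\otimes_\cE T)).$$
Top cohomology commutes with base change, so (i) holds.

The quotient of $D/X$ by $Q\otimes R$ has differential $1-\sigma$, so it is acyclic at $\fp$. Hence $D_\fp$ is represented by a two-term complex whose differential $\varphi(X)$ lifts $\varphi$. There is an exact sequence
$$\coker(\varphi(X)\otimes T)\to H^2(D^+\otimes T)_\fp\to\bigoplus_vH^2(K_v,\TT_F)\otimes R_\fp\X\to0,$$
which gives the inclusion in (ii).

It remains to identify $\varphi_1$. Consider the connecting map $H^1\to H^2$ of $D\otimes M[X]/(X^2)$. At $\fp$ it is induced by $\varphi_1$, so it sends ${\rm id}_W$ to the class of $\varphi_1$. On a finite quotient $\overline M$, it can be computed from $\tC_{\fq_i}$ for large $i$. There the twist adds $X\chi_i\cup(-)$ to the global differential and leaves the local terms unchanged. So the connecting map sends $a$ to $(\chi_i\cup a,0,0)$. By Lemma \ref{bockstein}(i), the class of $\varphi_1$ is $\beta(\sigma)$. Finally, composing $\varphi(X)$ with automorphisms $1+X\alpha$ and $1+X\alpha'$ changes $\varphi_1$ by an arbitrary homotopy.
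\end{proof}

\subsection{Generic elements}

An admissible $\sigma$ is called \emph{generic} if $\beta(\sigma)$ has a representative outside $\cC$. It is called \emph{scalar} if it acts on $E/p^m$ by an element $\lambda\in R$ whose image in $k$ satisfies $\lambda^2\neq1$ and generates an infinite subring.

If $p\in\fp$, scalar elements exist for all $m$ and $\ell$. Indeed, the elements that are trivial in $\cE/p^m$ and fix $K(\mu_{p^\ell},(\cO_{K,\Sigma}^\times)^{1/p^\ell})$ form an open subgroup. Any of them that is non-trivial on $K_\infty$ is scalar.

\begin{proposition}\label{dense}
If $\sigma$ is scalar, then the elements $\beta(\sigma\kappa)$ are Zariski dense in $H^2(P\otimes W)$. If moreover $V$ is controllable, then some $\sigma\kappa$ is generic.
\end{proposition}

\begin{proof}
Since $\sigma$ is central in $G/H$, the element $\lambda-1$ kills $H^1(G/H,M')$ and $H^1(G/H,M'^\vee(1))$ for every finitely generated $E/\fp E$-module $M'$.

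The values $a(g)$ for $g\in H$ span an $E_k$-submodule $W'$ of $W$. The image of $a$ in $H^1(P\otimes W/W')$ vanishes on $H$, so it is zero. But this image is $u$ times the projection $W\to W/W'$. Hence $W'=W$. Dually, the images of the maps $\theta_h$ span $\tH^2(M)_\fp=H^2(P\otimes W)$. Therefore the elements $\theta_h(a(g))$ with $g,h\in H$ span this space.

Let $\cB$ be the additive group generated by the elements $w(g,h):=\theta_g(a(h))-\theta_h(a(g))$. We have
$$w(\sigma^{\pm1}g\sigma^{\mp1},h)=\lambda^{\mp1}\theta_g(a(h))-\lambda^{\pm1}\theta_h(a(g)).$$
Since $\lambda^2\neq1$, the $k$-span of $\cB$ contains every $\theta_h(a(g))$. The same formula shows that $\cB$ is a module over the infinite subring of $k$ generated by $\lambda+\lambda^{-1}$. So $\cB$ is Zariski dense. Now apply Lemmas \ref{bockstein}(ii) and \ref{initial}(ii).
\end{proof}

The next result is needed only for Theorem \ref{intro2}.

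\begin{proposition}\label{nonscalar}
Suppose that $p\notin\fp$, that $r\geq1$, that $H^2(\cO_{K,S(F)},\TT_F)$ is torsion, and that $V$ is as in Theorem \ref{intro2}. Then a generic element exists.
\end{proposition}

\begin{proof}
The element $\sigma$ given in Theorem \ref{intro2} fixes every metabelian extension of $K$, so it is admissible. Since $E_\fp=\End(T\otimes O)$, we may identify $\varphi$ with the matrix $\varphi\otimes T$. Its cokernel is torsion. So in suitable bases $\varphi=({\rm diag}(\pi^{n_i}),0)$, where $\pi$ is a uniformizer of $O$ and the last $r$ columns are zero. Put $V_k:=\TT_F\otimes k$. The space of matrices modulo homotopies is $\Hom_k(\tH^1(V_k),\tH^2(V_k))$, where $\tH^i(V_k):=H^i(P\otimes V_k)$.

\emph{Step 1: equations for $\cC$.} Let $\psi\in\cC(k)$. It defines a maximal ideal of the extended Rees algebra $(O[y]/J)[X,y/X]$, in which $X$ is a non-zero-divisor. So there are a valuation ring $O'$ with a local map $O\to O'$, a non-zero non-unit $X\in O'$, and a lift $\tilde\psi$ of $\psi$, such that $\varphi+X\tilde\psi$ does not have full rank. Take a primitive row vector $\tilde w$ with $\tilde w(\varphi+X\tilde\psi)=0$, and let $w\neq0$ be its reduction.

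If $X\nmid\pi^{n_i}$, the $i$-th column gives $w_i=0$. The remaining indices form a set $\{i:n_i\geq e\}$ with $e>0$, of cardinality $h\geq1$ say. Dividing the remaining columns by $X$ and reducing, we get, for some scalar $\xi$,
\begin{equation}\label{pencil}
(w\psi)_i=\xi w_i\ \ (n_i=e),\qquad(w\psi)_i=0\ \ (n_i>e,\text{ or $i$ among the last $r$ columns}).
\end{equation}
We may take $w$ and $\xi$ over $\bar k$. These are $h+r$ affine conditions on the class of $\psi$, and $(w,\xi)$ varies in $\mathbb P^{h-1}\times\mathbb A^1$.

\emph{Step 2: restriction to $H$.} Let $\Delta$ be the image in $G/H$ of the absolute Galois group of $F(\mu_{p^\infty})$. It embeds in $\Aut(T)$. Its Lie algebra acts semisimply on $V$, and contains the logarithm of a power of $\sigma$, which is invertible. By \cite[Th.~10]{HS} and \cite[V.2.4.10]{La}, the groups $H^0$ and $H^1$ of $\Delta$ vanish on $V$ and $V^*$. So they are finite on $T$ and $T^\vee$. As a $\Delta$-module, $M:=\TT_F/\fp$ is a product of copies of $T$. Hence a power of $p$ kills $H^1(G/H,M)$ and $H^1(G/H,M^\vee(1))$.

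It follows that a non-zero $a\in\tH^1(V_k)\otimes\bar k$ restricts to a non-zero equivariant homomorphism $H\to V_{\bar k}$. Likewise $a':g\mapsto w\circ\theta_g$ is a non-zero equivariant homomorphism $H\to V_{\bar k}^*(1)$.

\emph{Step 3: a dimension count.} Let $\cB$ be the $\bar k$-span of the differences $\beta(\sigma\kappa)-\beta(\sigma)$. Suppose that $a\neq0$ and that $w(b(a))=0$ for all $b\in\cB$. By Lemma \ref{bockstein}(ii),
$$\langle a(g'),a'(g)\rangle=\langle a(g),a'(g')\rangle\qquad(g,g'\in H).$$
So the values of $(a,a')$ span a proper submodule of $V_{\bar k}\oplus V_{\bar k}^*(1)$. This submodule is the graph of an isomorphism, which is symmetric. By Schur's lemma, $a$ is then determined by $w$ up to a scalar. In this case $G_K$ acts by orthogonal similitudes, and complex conjugations have multiplier $-1$, so $r=[K:\QQ]\dim V/2$. Also $\dim V\geq3$, because ${\rm GO}_2$ is metabelian. Thus $r\geq2$.

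Consequently the conditions \eqref{pencil} have rank $h+r$ on $\beta(\sigma)+\cB$, or rank $h+r-1$ with $r\geq2$. In both cases the rank exceeds $h$. So the classes in $\beta(\sigma)+\cB$ that have a representative in $\cC$ are not dense. The differences $\beta(\sigma\kappa)-\beta(\sigma)$ form a group spanning $\cB$, and this group is dense since $k$ has characteristic zero. Hence some $\sigma\kappa$ is generic.
\end{proof}

\section{One half of the main conjecture}

In this section we prove Theorems \ref{intro1} and \ref{intro2}.

\subsection{Statement of the result}

For $F\in\Omega$, put
$$\fe_F:=\prod_{v\in S,\ v\nmid\infty}\Fitt_{\Lambda_F}(H^2(K_v,\Tss\otimes\Lambda_F)).$$
Let $\fe_F^{\rm ur}$ be the same product without the places that ramify in $K_\infty$. Both ideals commute with the projections $\Lambda_{F'}\to\Lambda_F$.

The local condition in (A) implies $H^2(K_v,\cE\otimes\Lambda_F)=0$ for finite $v\in S$. This follows from the lemmas of Shapiro and Nakayama, since the Jordan--H\"older factors of $\cE/p$ occur in $T/p$. So $\fe_F=\Lambda_F$ in case (A).

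\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp main}, and let $F\in\Omega^{\rm ns}$.
\begin{itemize}
\item[(i)] If $c$ is an Euler system of depth $\nu(F)+2$, then $\fe_Fc_F\subset\Lambda_Fz_F$.
\item[(ii)] If $c$ is an Euler system of depth $\nu(F)+3$, then $\fe_F^{\rm ur}c_F\subset\Lambda_Fz_F$.
\end{itemize}
\end{theorem}

Theorem \ref{intro1} is the case $F=L_\infty$. We put $T':=T$ in case (A) and $T':=\Tss$ in case (B), and apply \S\ref{sec deform} to $T'$. In both cases $T'[1/p]$ is controllable and $I_F(T')\subset I_F(T)$. By Lemma \ref{nonsplit} and the cases (a), (c) above, $T'$ satisfies Hypothesis \ref{hyp local} at the places of $S$, for every $\fp$.

\subsection{Integrality at a height one prime}

\begin{proposition}\label{local}
Let $F\in\Omega$, let $\fp$ be a height one prime of $\Lambda_F$, and let $c$ be an Euler system of depth $\nu(F)+1$. Suppose that $H^2(K_v,E)_\fp=0$ for $v\in S(F)\setminus S$, and that generic elements exist (for all $m$ and $\ell$, if $p\in\fp$). Then
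$$\fe_Ff_F\subset O':=\epsilon_F\Lambda_{F,\fp}.$$
\end{proposition}

\begin{proof}
Passing from $S(F)$ to $\Sigma$ multiplies $z_F$ by the non-zero-divisor $\prod_{v\in\Sigma\setminus S(F)}P_v$. At $\fp$, the ideal $\fe_\Sigma$ for $T'$ is $\fe_F$ times the same element. So we may take all cohomology relative to $\Sigma$, and show that $ef_F\in O'$ for $e\in\fe_\Sigma$.

Choose $b\in I_F(T)$ which is a non-zero-divisor in $\epsilon_F\Lambda_F$. It is a linear form in the coordinates of $z_F$, so $f_Fb\in\epsilon_F\Lambda_F$. Let $N$ be as in Lemma \ref{initial}(i). If $p\in\fp$, choose $s\geq1$ with $p^s\in bO'$, and take $m=(N+1)s$ and $\ell=m+N$. Apply Proposition \ref{patch} to a generic $\sigma$, with $\psi\notin\cC$. By Lemma \ref{initial}(i),
$$eX^N\in I_{\infty,\fp}.$$

Let $F_i$ be the compositum of $F$ and the field cut out by $\chi_i$. Then $\nu(F_i)=\nu(F)+1$, and the twist in \S\ref{sec patch} is given by a surjection $\Lambda_{F_i}\to R_i\X$. The ideal $I_{F_i}(T)$ projects onto $P_{\fq_i}I_F(T)$. So there is a linear form $\alpha_i$ such that $b_i:=\alpha_i(z_{F_i})$ projects to $P_{\fq_i}b$. By the norm relation, $a_i:=\alpha_i(c_{F_i})$ projects to $P_{\fq_i}f_Fb$ in $\epsilon_F\Lambda_F$. By \eqref{proportional}, we have $a_iI_{F_i}(T')\subset b_i\Lambda_{F_i}$.

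Along a subsequence, the images of $a_i$ and $b_i$ converge to elements $a_\infty$ and $b_\infty$ of $R\X$. Ideals of $R\X$ are closed, so $a_\infty I_\infty\subset b_\infty R\X$. Hence
$$eX^Na_\infty=(y_0+y_1X+\dots+y_NX^N)\,b_\infty\quad\text{in }(O'/p^m)\X$$
for some $y_j\in O'$. The constant terms of $a_\infty$ and $b_\infty$ are $P_\sigma f_Fb$ and $P_\sigma b$, where $P_\sigma:=\det(1-\sigma\mid\TT_F)$ is a unit at $\fp$.

If $p\notin\fp$, comparing coefficients gives $y_0=\dots=y_{N-1}=0$ and $ef_F=y_N$. If $p\in\fp$, it gives successively $y_j\in p^{m-(j+1)s}O'$ for $j<N$, and then $ef_Fb\equiv y_Nb$ modulo $p^s$. Since $p^s\in bO'$, we again have $ef_F\in O'$.
\end{proof}

\subsection{Proof of Theorem \ref{intro2}}\label{sec depth one}

Take $F=L_\infty$, so that $\epsilon_F=1$. Generic elements exist at the height one primes above $p$ by Proposition \ref{dense}, and at the others by Proposition \ref{nonscalar}. So $\fe f_F\subset\Lambda_\fp$ for every height one prime $\fp$, by Proposition \ref{local}. Since $\Lambda$ is Cohen--Macaulay, $\fe f_F\subset\Lambda$. \qed

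\subsection{The second auxiliary prime}

Let $F\in\Omega^{\rm ns}$, and let $\Lambda^\flat$ be a local factor of $\Lambda_F$. Consider a cyclic extension of $K$ of degree $p^\ell$ and conductor a non-split prime $\fq\notin S(F)$, which is totally ramified at $\fq$. We call its compositum $F'$ with $F$ an \emph{extension of level $\ell$}. If $t$ generates $\Gal(F'/F)$, then $\Lambda_{F'}=\Lambda_F[t]/(t^{p^\ell}-1)$. For $j<\ell$ we put
$$\Lambda^\flat_j:=\Lambda^\flat[t]/(\omega),\qquad\omega:=\frac{t^{p^\ell}-1}{t^{p^j}-1}.$$
This ring is reduced and Cohen--Macaulay. Its components are those on which $t$ has order greater than $p^j$.

The next lemma does not use controllability.

\begin{lemma}\label{leopoldt}
There is a $j$ such that, for every large $\ell$, there is an extension $F'$ of level $\ell$ with $z_{F'}\neq0$ on every component of $\Lambda_j^\flat$.
\end{lemma}

\begin{proof}
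Let $\fp$ be the height one prime of $\Lambda^\flat$ above $p$. All the modules $H^2(K_v,E)_\fp$ vanish. Apply Lemma \ref{initial} to the field $k$ and the reduction of $\varphi$. This gives an integer $N$ and a proper cone. Take $m=1$ and any $\ell>N$. By Propositions \ref{dense} and \ref{patch}, we can choose $\sigma$ so that the image of $I_\infty$ in $k\X$ contains $X^N$. So for $F'=F_i$ with $i$ large, the ideal $I_{F'}(T)$ contains an element $\sum_hb_h(t-1)^h$ with $b_h\in\Lambda^\flat$ and $b_h\notin\fp$ for some $h\leq N$. Let $h_0$ be the least such $h$.

On a component, $t$ is a root of unity $\zeta$, and $\Lambda^\flat$ maps to a power series ring over a finite extension of $\ZZ_p$. For the Gauss valuation $w$, the elements outside $\fp$ have valuation zero. Those of $\fp$ have valuation at least some $w_0>0$, which depends only on $\Lambda^\flat$. If $Nw(\zeta-1)<w_0$, the term $h_0$ has smaller valuation than all other terms, so the sum is non-zero. This inequality holds once the order of $\zeta$ exceeds a bound independent of $\ell$.
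\end{proof}

\begin{lemma}\label{descent}
Let $x\in\Lambda^\flat$, and fix $j$. Suppose that for arbitrarily large $\ell$ there are an extension $F'$ of level $\ell$ and a lift $x'\in\Lambda_{F'}$ of $x$ such that $x'c_{F'}$ is a multiple of $z_{F'}$ over $\Lambda_j^\flat$. Then $xc_F\in\Lambda_Fz_F$.
\end{lemma}

\begin{proof}
For some $g\in\Lambda^\flat[t]$, the coordinates of $x'c_{F'}-gz_{F'}$ on the given local factor are divisible by $\omega$. Put $t=1$. Then the coordinates of $P_\fq(xc_F-g(1)z_F)$ are divisible by $p^{\ell-j}$. By Lemma \ref{nonsplit} we may cancel $P_\fq$. Since $\cH_F$ is the kernel of a map of free modules, we obtain $xc_F\in\Lambda_Fz_F+p^{\ell-j}\cH_F$. Now let $\ell\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first prove (i). Fix $\Lambda^\flat$. Choose $g\in G_K$ on which the cyclotomic character takes a value $u\neq1$. Take $j\geq{\rm ord}_p(u-1)$, a large $\ell$ and $F'$ as in Lemma \ref{leopoldt}. Then $c_{F'}=f_{F'}z_{F'}$ over $Q(\Lambda_j^\flat)$. By Lemma \ref{descent}, it suffices to show that $\fe_{F'}f_{F'}$ maps into $\Lambda_j^\flat$. This can be checked at each height one prime $\fp$ of $\Lambda_j^\flat$, which we also regard as a prime of $\Lambda_{F'}$.

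Suppose $p\in\fp$. By Lemma \ref{nonsplit} and Proposition \ref{dense}, we may apply Proposition \ref{local} to $F'$. This gives the claim at $\fp$.

Suppose $p\notin\fp$, and let $k$ be the residue field. Let $F_1$ be the fixed field of the kernel of $\Gal(F'/L_\infty)\to k^\times$. Then $\Lambda_{F'}$ and $\Lambda_{F_1}$ have the same localization at $\fp$. The norm relations for $c$ and $z$ show that $f_{F'}=f_{F_1}$ in its fraction field. For $v\in S(F_1)\setminus S$, some inertia element at $v$ acts on $E(-1)$ by a scalar different from $1$ in $k$. So $H^2(K_v,E)_\fp=0$.

Let $\tau$ be a lift of $t$ to a pro-$p$ subgroup of the inertia group at $\fq$, and put
$$\sigma:=g\tau g^{-1}\tau^{-u}.$$
This element acts trivially on $T$, on $F$ and on $\mu_{p^\infty}$. It also fixes all $p$-power roots of elements of $K^\times$, because conjugation by $g$ multiplies the Kummer characters by $u$. It acts on $E$ by the scalar $t^{u-1}$. In $k$ this is a non-trivial $p$-power root of unity, since $t$ has order greater than $p^j$. Thus $\sigma$ is scalar. Propositions \ref{dense} and \ref{local}, applied to $F_1$, give the claim at $\fp$. We have used $c$ only in depth $\nu(F')+1=\nu(F)+2$, so (i) is proved.

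For (ii) we may assume (B). Take $\Sigma\supset S(F)$ as in \S\ref{sec deform}. By Kummer theory, $G_{K(\mu_{p^\infty})}$ has open image in $\Hom(\cO_{K,\Sigma}^\times,\ZZ_p(1))$. So this image contains $-w\sum_{v\mid p}{\rm ord}_v$ for some integer $w\geq1$. Choose a non-split $\fq$ whose Frobenius is close to a preimage of this homomorphism. In the construction of \S\ref{sec boc}, add the components $w\cdot{\rm ord}_v$ at the places $v\mid p$. For every $\ell$, this gives an extension $F'$ of level $\ell$ such that each $\Fr_v$ with $v\mid p$ has component $t^w$ in $\Gal(F'/F)$.

Let $v$ ramify in $K_\infty$. We claim that $H^2(K_v,\Tss\otimes\Lambda_j^\flat)$ is pseudo-null once $j$ exceeds a bound independent of $\ell$. If the decomposition group of $v$ in $\Gal(F/K)$ has rank at least two, then two independent elements of it give, as in Lemma \ref{nonsplit}, an annihilating ideal of height at least two. Otherwise the inertia group has finite index in it. Then some $g\in G_{K_v}$ is trivial on $F$ and equals $\Fr_v^n$ modulo inertia, with $n\geq1$. At a prime of characteristic zero in the support, $t^{wn}$ is an eigenvalue of $g$ on $V(-1)$, which bounds the order of $t$. With Lemma \ref{nonsplit}, this proves the claim.

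Let $x'\in\fe_{F'}^{\rm ur}$. By (i) for $F'$, an ideal of height at least two multiplies $x'c_{F'}$ into $\Lambda_j^\flat z_{F'}\simeq\epsilon_{F'}\Lambda_j^\flat$. The last ring is a power series ring over an $\cA$-order, so it is Cohen--Macaulay. Hence $x'c_{F'}$ is a multiple of $z_{F'}$ over $\Lambda_j^\flat$, and Lemma \ref{descent} gives (ii). \qed

\section{The module of Euler systems}\label{sec module}

In this section we prove Theorem \ref{intro3}, whose hypotheses we now assume. In particular $\Omega^{\rm ns}=\Omega$, and the local condition in (A) holds. We take $T'=T$.

\subsection{Injectivity and the controllable case}

Suppose $gz=0$ with $g\in\cA[[\Gal(\cK/K)]]$. For $F$, $\Lambda^\flat$ and $F'$ as in Lemma \ref{leopoldt}, the image of $g$ in $\Lambda_j^\flat$ is zero. So its image in $\Lambda^\flat$ is divisible by $p^{\ell-j}$ for all large $\ell$. Hence $g=0$, and $\Theta_{T,\cK}$ is injective.

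Suppose that $V$ is controllable, and let $c\in{\rm ES}_r(T,\cK)$. By Theorem \ref{main}, the closed sets $\{g:c_F=gz_F\}$ are non-empty. They decrease as $F$ grows, because the Euler factors are non-zero-divisors. By compactness they have a common point. So $\Theta_{T,\cK}$ is surjective.

\subsection{Euler systems that are not basic}

Suppose that $V$ is not controllable, and let $T_1$ be the subquotient given by Lemma \ref{lem control}(ii). Write $P_v=P_{1,v}P_v'$, where $P_{1,v}$ is the Euler factor of $T_1$ and $P'_v$ is the product of those of the other $T_i$. Let $(\vartheta_F)_F$ be the analogue of $z$ for $T_1$. It has rank zero, so $\vartheta_F\in\Lambda_F$.

\begin{lemma}\label{divide}
There are elements $y_F\in\cH_F$ such that
$$\vartheta_Fy_F=z_F,\qquad{\rm Cor}_{F'/F}(y_{F'})=\Big(\prod_{v\in S(F')\setminus S(F)}P_v'\Big)y_F.$$
\end{lemma}

\begin{proof}
By the hypothesis on $H^0$ and the argument of Lemma \ref{twoterm}, the complex $\RG(\cO_{K,S(F)},\cE\otimes\Lambda_F)$ is represented by some $\varphi\in\MM_n(\Lambda_F)$. Let $z(\varphi)$ be the vector of signed maximal minors of $\varphi\otimes T$, and put $\vartheta(\varphi):=\det(\varphi\otimes T_1)$. The chosen bases of the two determinants differ from the standard bases by units $u$ and $u_1$. So $z_F=uz(\varphi)$ and $\vartheta_F=u_1\vartheta(\varphi)$. By Lemma \ref{lem control}(ii), $y:=z/\vartheta$ is a vector of polynomials on $\MM_n$. Put $y_F:=uu_1^{-1}y(\varphi)$.

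The vector $z(\varphi)$ lies in the kernel that defines the exterior bidual. Both $z(\varphi)$ and $\vartheta(\varphi)$ transform in the usual way under isomorphisms of complexes. When $\varphi$ is extended in block triangular form by a square block, they are multiplied by the determinant of this block on $T$ and on $T_1$ respectively. These are identities of regular functions on open subsets of affine spaces over $\cA$, where we may divide by $\vartheta$. So the corresponding identities hold for $y$.

Any two representatives $\varphi$ become isomorphic after adding contractible complexes. Hence $y_F$ lies in $\cH_F$ and is independent of $\varphi$. The blocks $1-\Nm v^{-1}\Fr_v$ give the norm relation.
\end{proof}

For a prime $\fq\notin S$ and an inertia element $\tau$ at $\fq$, put
$$c_F^{\fq}:=(\bar\tau-1)\Big(\prod_{v\in S(F)\setminus(S\cup\{\fq\})}P_{1,v}\Big)y_F\qquad(F\in\Omega).$$
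This vanishes when $\fq\notin S(F)$. So Lemma \ref{divide} shows that $c^\fq$ is an Euler system. Suppose, for a contradiction, that every $c^\fq$ is a multiple of $z$.

Since $z\neq0$, we can fix $F$ and a quotient $\overline\Lambda$ of $\Lambda_F$ by a minimal prime such that $I_F(T)\overline\Lambda\neq0$. Put $\Pi:=\prod_{v\in S(F)\setminus S}P_{1,v}$, which is non-zero in $\overline\Lambda$. Let $F'$ be an extension of level $\ell$, with prime $\fq$, and let $\tau$ lift $t$. Over $\overline\Lambda[t]/(t^{p^\ell}-1)$ we have
$$(t-1)\Pi y_{F'}=gz_{F'}$$
for some $g$. Putting $t=1$ gives $g(1)=0$, so $g=(t-1)g'$. The coordinates of $\Pi y_{F'}-g'z_{F'}$ are then killed by $t-1$, so they are multiples of $\sum_{i<p^\ell}t^i$. Putting $t=1$ again gives
$$\Pi P'_\fq y_F\equiv g'(1)P_\fq z_F\pmod{p^\ell}.$$
As in Lemma \ref{nonsplit}, $P'_\fq$ is a non-zero-divisor in $\overline\Lambda/p^\ell$. We cancel it and multiply by $\vartheta_F$, and obtain
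$$\Pi\cdot I_F(T)\overline\Lambda\subset(P_{1,\fq},p^\ell)\overline\Lambda.$$

By the construction in \S\ref{sec boc}, we can let $\ell\to\infty$ and $\Fr_\fq\to1$. Then $P_{1,\fq}\to0$, so $\Pi\cdot I_F(T)\overline\Lambda=0$. This contradiction completes the proof of Theorem \ref{intro3}. \qed

\begin{thebibliography}{99}

\bibitem{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.

\bibitem{BSS} D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.

\bibitem{BS} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021); arXiv:1612.06187.

\bibitem{Da} A.~Daoud, \emph{On the structure of the module of Euler systems for a $p$-adic representation}, arXiv:2010.16370.

\bibitem{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser.~2, \textbf{219} (2006), 1--85.

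\bibitem{Ha} M.~L.~J.~Hautus, \emph{Controllability and observability conditions of linear autonomous systems}, Indag. Math. \textbf{31} (1969), 443--448.

\bibitem{HS} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. \textbf{57} (1953), 591--603.

\bibitem{KS} T.~Kataoka and T.~Sano, \emph{On Euler systems for motives and Heegner points}, arXiv preprint (March 2022).

\bibitem{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Ne} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{Ru} K.~Rubin, \emph{Global units and ideal class groups}, Invent. Math. \textbf{89} (1987), 511--526.

\bibitem{Sa} R.~Sakamoto, \emph{Notes on the module of Euler systems}, arXiv:2004.01844.

\bibitem{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.

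\bibitem{Se} S.~Seo, \emph{Truncated Euler systems over imaginary quadratic fields}, Nagoya Math. J. \textbf{195} (2009), 97--111.

\bibitem{Sm} A.~Smith, \emph{Governing fields and statistics for $4$-Selmer groups and $8$-class groups}, preprint (2016).

\bibitem{Sw} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem{Th} F.~Thaine, \emph{On the ideal class groups of real abelian number fields}, Ann. of Math. \textbf{128} (1988), 1--18.

\bibitem{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}

\end{document}
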